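\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cog}{cog}
\DeclareMathOperator{\Cog}{Cog}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\ord}{ord}
\def\zz{\mathbb Z}\def\qq{\mathbb Q}\def\cc{\mathbb C}\def\ff{\mathbb F}
\def\CS{\mathcal S}\def\CT{\mathcal T}\def\CO{\mathcal O}
\def\CN{\mathcal N}\def\CK{\mathcal K}\def\CF{\mathcal F}
\def\fh{\mathfrak h}\def\ve{\varepsilon}

\title[Differential transcendence of cogrowth series]
{Differential transcendence of the cogrowth series\\ of nilpotent and amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

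\begin{document}

\begin{abstract}
We prove that every finitely generated nilpotent group which is not virtually
abelian has a cogrowth series that satisfies no algebraic differential equation.
This answers Kontsevich's question, and its D-algebraic version, for each
nilpotent group. For amenable groups of superpolynomial growth, we show that a
D-algebraic cogrowth series forces the return probability to be
$\exp(-(c+o(1))n^\alpha)$ with $\alpha$ rational. As an application, no cogrowth
series of $\zz\wr\zz$, or of a nonabelian free solvable group, is D-algebraic.
\end{abstract}

\maketitle

\section{Introduction}

The number of closed walks in a Cayley graph can be studied through its
\emph{asymptotics}, which reflect the large scale geometry of the group, or
through the \emph{equations} satisfied by its generating function (GF).
For free and for abelian groups these equations are well understood. For most
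other groups one expects that there are none, but this is hard to prove.

There are two reasons for the difficulty. In nilpotent groups the leading
asymptotics look the same as in~$\zz^d$, so they cannot exclude even a linear
differential equation. In larger amenable groups the asymptotics do exclude linear
equations, but through an arithmetic theorem which does not apply to nonlinear ones.

In this paper we address both problems. For nilpotent groups we use $p$-adic
arguments and obtain a classification. For larger groups we prove that nonlinear
equations also restrict the asymptotics.

\subsection{Main results}
Let $G$ be a finitely generated group. As in \cite{Bod24,GP17,PS22}, generators
may be repeated: a \emph{symmetric generating set} is a finite multiset
$\CS=\CS^{-1}$ which generates~$G$. Let $\cog_\CS(n)$ be the number of words of
length $n$ in $\CS$ whose product is~$1$. The \emph{cogrowth series} is
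\[
\Cog_\CS(t)\,:=\,\sum_{n\ge 0}\cog_\CS(n)\,t^n .
\]
Kontsevich asked whether this series is always \emph{D-finite} when $G$ is linear.
Katzarkov, Kontsevich and Stanley later asked whether it is at least
\emph{D-algebraic}, see \cite[\S1.2]{PS22}. We answer both questions for every
nilpotent group.

\begin{theorem}[Main theorem]\label{t:main}
For a finitely generated nilpotent group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is virtually abelian,
\item $\Cog_\CS(t)$ is a diagonal of a rational function for every symmetric generating set $\CS$,
\item $\Cog_\CS(t)$ is D-finite for every symmetric generating set $\CS$,
\item $\Cog_\CS(t)$ is D-algebraic for every symmetric generating set $\CS$.
\end{enumerate}
\end{theorem}

Here $(1)\Rightarrow(2)$ is due to Bishop \cite{Bis24}, and
$(2)\Rightarrow(3)\Rightarrow(4)$ are standard. Our contribution is
$(4)\Rightarrow(1)$. In class two the generating set is explicit, see
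Proposition~\ref{p:two}. In higher class the obstruction passes to all overgroups.

\begin{theorem}\label{t:three}
Let $G$ be a finitely generated group with a torsion-free nilpotent subgroup of
class at least~$3$. Then $\Cog_\CS(t)$ is not D-algebraic for some symmetric
generating set $\CS$ of~$G$.
\end{theorem}

The main theorem also characterizes virtually abelian groups among all amenable groups.

\begin{cor}\label{c:amen}
A finitely generated amenable group is virtually abelian if and only if all
cogrowth series of all its finite index subgroups are D-finite.
\end{cor}

For amenable groups which are not virtually nilpotent, we prove a result about
\emph{all} generating sets.

\begin{theorem}\label{t:super}
Let $G$ be an amenable group which is not virtually nilpotent, with a symmetric
generating set $\CS$. If $\Cog_\CS(t)$ is D-algebraic, then
\[
\cog_\CS(2n)\,=\,|\CS|^{2n}\exp\bigl(-(c+o(1))\,n^{\alpha}\bigr)
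\]
for some $c>0$ and some rational $\alpha\in(0,1)$.
\end{theorem}

\begin{cor}\label{c:all}
Let $G$ be $\zz\wr\zz^d$ with $d\ge1$, or a nonabelian free solvable group of finite
rank. Then no symmetric generating set of $G$ has a D-algebraic cogrowth series.
\end{cor}

The groups $\zz\wr\zz^d$ and the free metabelian groups embed in
$\mathrm{GL}(2,\cc)$. For these linear groups, the question of Katzarkov, Kontsevich
and Stanley has a negative answer regardless of the generators.

\begin{remark}
Pak and Soukup expect that no cogrowth series of $\UT(m,\zz)$, $m\ge 3$, is a diagonal,
and conjecture that for virtually nilpotent groups D-finiteness is independent of the
generating set \cite[Rem.~1.4 and \S6.4]{PS22}. We do not prove this:
Theorem~\ref{t:main} covers every nilpotent group, but not every generating set.
See Section~\ref{s:fin} for the other limits of our methods.
\end{remark}

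\subsection{Historical background}
We mention only the work closest to ours, and refer to \cite{PS22,Woe00} for more.

\smallskip\noindent
{\small $(1)$} \
Bishop \cite{Bis24} showed that all cogrowth series are diagonals when $G$ is virtually
$\zz^n\times F_m$. Further D-finite examples are given in \cite{AER26}. Garrabrant
and Pak \cite{GP17} found the first negative answers to Kontsevich's question. Bell and
Mishna \cite{BM20} then proved that an amenable group with a D-finite cogrowth series
is virtually nilpotent. Theorem~\ref{t:super} is a partial nonlinear analogue of
their result.

\smallskip\noindent
{\small $(2)$} \
Pak and Soukup \cite{PS22} proved that congruences of cogrowth sequences are
undecidable in $\UT(m,\zz)$, for some $m<10^{86}$. They also obtained a non-D-algebraic
cogrowth series in a unitriangular group, assuming a conjecture on Diophantine
equations. Bodart \cite{Bod24} found a non-D-finite cogrowth series in
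$\UT(3,\zz)\rtimes \zz/2\zz$. Both papers repeat generators in order to discard unwanted words
modulo a \emph{fixed} prime power, and we borrow this device for
Theorem~\ref{t:three}. Bodart explains in \cite[\S4.2]{Bod24} why it does not seem to work
in the Heisenberg group: the surviving words stay near an abelian subgroup.
In class two we therefore use \emph{all} powers of a prime at once.

\smallskip\noindent
{\small $(3)$} \
Gap theorems for D-algebraic series were studied by Lipshitz and Rubel \cite{LR86}.
Our Lemma~\ref{l:gap} is modeled on the parity version in \cite[Lemma~3.6]{PS22}, but
allows supports of geometric growth. Quadratic growth of degrees is used as an
obstruction in \cite[Lemma~3.7]{LLQS26}, for series with a formal parameter. In our
Lemma~\ref{l:deg} there is no parameter, and the expansion is in powers of a prime.

\smallskip\noindent
{\small $(4)$} \
By theorems of Maillet \cite{Mai03}, Malgrange \cite{Mal89} and Sibuya
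\cite[App.~2]{Sib90}, a divergent D-algebraic series has a rational Gevrey order.
This does not detect logarithmic corrections such as the one for $\zz\wr\zz$,
so we prove a sharper statement under a positivity assumption. The principle
that nonlinear operations act almost linearly on rapidly growing coefficients goes back
at least to Bender \cite{Ben75}; see \cite[\S4.1]{LLX26} for a recent application to
differential transcendence.

\subsection{Paper structure}
Section~\ref{s:not} fixes the notation. In Section~\ref{s:series} we state three
criteria for differential transcendence, and deduce Theorem~\ref{t:super} and the two
corollaries. Theorems~\ref{t:main} and~\ref{t:three} are proved in
Section~\ref{s:main}, and the criteria in Section~\ref{s:dalg}. Final remarks are in
Section~\ref{s:fin}.

\section{Notation}\label{s:not}

We write $m\cdot X$ for $m$ copies of a multiset $X$. For an element $A$ of the group ring
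$\qq G$, let $\tau(A)$ be the coefficient of the identity. We have $\tau(AB)=\tau(BA)$, and
$\tau$ is preserved by the antiautomorphism $g\mapsto g^{-1}$. We apply $\tau$ to power series
termwise. Note that $\cog_\CS(n)=\tau(A^n)$, where $A=\sum_{s\in\CS}s$.

For a prime $p$, let $\zz_{(p)}$ be the ring of rationals with denominator prime to~$p$.
A set of integers is \emph{$p$-spread} if it has infinitely many accumulation points in the
$p$-adic integers. Let
\[
\theta\,:=\,u\,\tfrac{d}{du}\qquad\text{and}\qquad
\CO\,:=\,\zz\bigl[u,(1-u^2)^{-1}\bigr].
\]
Elements of $\CO$ have expansions with integer coefficients both at $u=0$ and at $u=\infty$.
Since $1-u^2$ is a unit of $\zz[[u]]$, we have
\begin{equation}\label{e:O}
\CO\,=\,\qq\bigl[u,(1-u^2)^{-1}\bigr]\cap\zz[[u]]
\qquad\text{and}\qquad \CO\cap p^m\zz[[u]]\,=\,p^m\CO .
\end{equation}
The \emph{degree} of a rational function is the largest exponent in its expansion at
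$\infty$. The smallest exponent in a power series $F$ is denoted $\ord F$.

We use the Malcev correspondence and the Baker--Campbell--Hausdorff (BCH) formula for
finitely generated torsion-free nilpotent groups, see \cite[Ch.~6]{Seg83}.

\section{Cogrowth series}\label{s:series}

\subsection{Classes of generating functions}
A series $F\in\cc[[u]]$ is \emph{D-finite} if it satisfies a nontrivial linear ODE with
polynomial coefficients. It is \emph{D-algebraic} if $P(u,F,F',\dots,F^{(d)})=0$ for a
nonzero polynomial~$P$. Equivalently, the derivatives of $F$ generate a field of finite
transcendence degree. If $F\in\qq[[u]]$, then $P$ can be taken over~$\qq$, by linear algebra.
D-algebraic functions are closed under sums, products, integration and composition.

\subsection{Three criteria}
The first criterion concerns series which are rational modulo every power of~$p$.

\begin{lemma}\label{l:deg}
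Let $F\in\zz[[u]]$ and $F_0,F_1,\ldots\in\CO$ satisfy
$F\equiv\sum_{\kappa<m}p^\kappa F_\kappa \pmod{p^m}$ for all~$m$. Let $D$ be a quadratic
polynomial with positive leading coefficient, and let $\CK$ be the set of $\kappa$ for which
the reduction of $F_\kappa$ modulo $p$ has degree exactly $D(\kappa)$. Suppose that:
\begin{enumerate}
\item $\deg F_\kappa\le D(\kappa)$ for all large $\kappa$,
\item the set $D(\CK)$ is $p$-spread.
\end{enumerate}
Then $F$ is not D-algebraic.
\end{lemma}

The second depends only on the reduction modulo~$p$.

\begin{lemma}\label{l:gap}
Let $F\in\zz_{(p)}[[u]]$, and let $\CN$ be the set of exponents whose coefficients are nonzero
modulo~$p$. Suppose that:
\begin{enumerate}
\item for every $C$, only finitely many $N\in\CN$ are within distance $C$ of a sum of at most
$C$ elements of $\CN\smallsetminus\{N\}$, repetitions allowed,
\item the set $\CN$ is $p$-spread.
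\end{enumerate}
Then $F$ is not D-algebraic.
\end{lemma}

The third involves no arithmetic.

\begin{theorem}\label{t:decay}
Let $\sum a_nt^n$ be a D-algebraic series with $a_n\ge0$ and radius of convergence~$1$.
Suppose that $a_n=O(n^{-K})$ for every~$K$. Then
\[
\sum_{j\ge n}a_j\,=\,\exp\bigl(-(c+o(1))\,n^\alpha\bigr)
\]
for some $c>0$ and some rational $\alpha\in(0,1)$.
\end{theorem}

\subsection{Proofs of Theorem~\ref{t:super} and the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:amen}]
One direction is Bishop's theorem. Conversely, the group is virtually nilpotent by
\cite{BM20}, and Theorem~\ref{t:main} applies to a nilpotent subgroup of finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Let $a_n:=\cog_\CS(n)/|\CS|^n$. By Kesten's amenability criterion, $\sum a_nt^n$ has
radius of convergence~$1$. Since $G$ is not virtually nilpotent, the theorems of Gromov and
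Varopoulos give $a_n=O(n^{-K})$ for every $K$, see \cite[Rem.~4.1]{BM20}. Thus
Theorem~\ref{t:decay} applies to $b_n:=\sum_{j\ge n}a_j$. By the spectral theorem, the $a_j$ are
moments of a measure on $[-1,1]$, so $a_j\le a_{2n}$ for $j\ge 2n$. Therefore
\[
\tfrac1{2n}\,(b_{2n}-b_{4n})\,\le\,a_{2n}\,\le\,b_{2n}.
\]
Since $b_{4n}=o(b_{2n})$, we get $\log a_{2n}\sim\log b_{2n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
The following estimates hold up to constant factors, for every symmetric generating set
\cite{PSC00}. For $\zz\wr\zz^d$ \cite{PSC02}, and for the free metabelian group of rank $d$
\cite[Thm~1.1]{SZ15}, we have
\[
-\log a_{2n}\,\asymp\,n^{d/(d+2)}(\log n)^{2/(d+2)}.
\]
For free solvable groups of derived length at least $3$, we have
$-\log a_{2n}=n^{1-o(1)}$, again by \cite[Thm~1.1]{SZ15}. Neither estimate is compatible with
Theorem~\ref{t:super}.
\end{proof}

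\section{Proof of Theorems~\ref{t:main} and~\ref{t:three}}\label{s:main}

Throughout this section $p=13$. Our generating sets have one pair $g^{\pm1}$ of
multiplicity one, and all other multiplicities are divisible by~$p$. In class two, $g$ is a
central commutator. A word of length $k$ in the other letters can then equal $g^j$ with $j$ of order
$k^2$, which leads to Lemma~\ref{l:deg}. In class three, conjugates of $g$ encode a Pell
equation, which leads to Lemma~\ref{l:gap}.

\subsection{Expansion around a cyclic subgroup}
Let $g\in G$ have infinite order. Put $A:=g+g^{-1}$ and $t=u/(1+u^2)$, and define
\begin{equation}\label{e:R}
R\,:=\,t\,(1-tA)^{-1}\,=\,\frac{u}{(1-ug)(1-ug^{-1})}
\,=\,\frac{u}{1-u^2}\sum_{j\in\zz}u^{|j|}g^j .
\end{equation}
For every $B\in\zz G$, we have
\begin{align}
t\,\bigl(1-t(A+B)\bigr)^{-1}\,&=\,\sum_{k\ge0}R\,(BR)^k,\label{e:res}\\
\sum_{n\ge1}\tau\bigl((A+B)^n\bigr)\frac{t^n}{n}\,&=\,
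\sum_{n\ge1}\tau(A^n)\frac{t^n}{n}\,+\,\sum_{k\ge1}\frac1k\,\tau\bigl((RB)^k\bigr).\label{e:log}
\end{align}
To check \eqref{e:log}, replace $B$ by $\lambda B$. The two sides agree at $\lambda=0$, and have the
same derivative in $\lambda$ by~\eqref{e:res}.

For $j\ge0$, let $R_{k,j}(u)$ be the coefficient of $g^{\pm j}$ in $R^{k+1}$.

\begin{lemma}\label{l:Rkj}
We have $R_{k,j}\in\CO$, and at $u=\infty$ we have
\[
R_{k,j}\,=\,(-1)^{k+1}\tbinom{j-1}{k}\,u^{j-k-1}\,+\ \text{lower order terms}.
\]
\end{lemma}

\begin{proof}
Since $R=(u+u^{-1}-A)^{-1}$, we have
\[
R_{k,j}\,=\,\frac1{k!}\Bigl(\frac{u^2}{1-u^2}\,\frac{d}{du}\Bigr)^{k}\,\frac{u^{j+1}}{1-u^2}\,.
\]
This gives the expansion. As $R_{k,j}\in\zz[[u]]$, the first claim follows from~\eqref{e:O}.
\end{proof}

\subsection{Groups of class two}
Let $G$ be a finitely generated nilpotent group with torsion subgroup $T$, and suppose that
$G/T$ has class exactly two. Take a torsion-free normal subgroup $H$ of finite index in~$G$.
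It is nonabelian, so we can choose $x,y\in H$ with $z:=xyx^{-1}y^{-1}\ne1$. Then $z$ has infinite
order, and it is central in $G$ because $[z,G]\subseteq H\cap T=1$.

\begin{prop}\label{p:two}
Let $\CT$ be any symmetric generating set of $G$, and let
\[
\CS\,:=\,\{z^{\pm1}\}\ \cup\ 13\cdot\{x^{\pm1},y^{\pm1}\}\ \cup\ 13^{K}\cdot\CT .
\]
For all sufficiently large $K$, the series $\Cog_\CS(t)$ is not D-algebraic.
\end{prop}

Call $x^{\pm1},y^{\pm1}$ the \emph{light} letters and the elements of $\CT$ the \emph{heavy}
letters. We regard them as distinct symbols. The light letters of a word trace a lattice path
in~$\zz^2$.

\begin{lemma}\label{l:iso}
There is a constant $C$ with the following property. If a word with $k_0$ light and $k_1$ heavy
letters equals $z^j$, then
\[
|j|\,\le\,\tfrac1{16}\,(k_0+Ck_1)^2 .
\]
Moreover, for $n\ge1$, exactly $8n$ words with $4n$ light letters and no heavy letters equal $z^{\pm n^2}$.
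\end{lemma}

\begin{proof}
A closed lattice path with $2a$ horizontal and $2b$ vertical steps lies in a vertical strip of
width~$a$. Measuring from the middle of the strip, each vertical step contributes at most $a/2$ to
the signed area. So the area is at most $ab$ in absolute value, and for $ab>0$ equality holds only for
the boundary of a rectangle. Hence a closed path of length $L$ has area at most $L^2/16$. For
$L=4n$ the extremal paths are squares, with $4n$ starting points and two orientations. This proves the
second claim.

For the first claim, we work in the Malcev Lie algebra $\mathfrak g$ of $G/T$. If $X_1,X_2,\ldots$ are the
logarithms of the letters, then
\[
j\log z\,=\,\sum_iX_i\,+\,\tfrac12\sum_{i<i'}[X_i,X_{i'}].
\]
The elements $\log x$ and $\log y$ are independent modulo $[\mathfrak g,\mathfrak g]$, so the path of
the light letters ends within distance $O(k_1)$ of the origin. Close it up with $O(k_1)$ steps. Now apply a
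linear functional which sends $\log z$ to $1$ and vanishes on $\log x$ and $\log y$. Pairs of light
letters contribute the area of the closed path, up to $O(k_1^2)$. All other terms contribute
$O(k_0k_1+k_1^2)$. Thus $|j|\le\frac1{16}(k_0+O(k_1))^2+O(k_0k_1+k_1^2)$, as needed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
We can enlarge $C$, so assume that $K=C+1$. Define the \emph{cost} of a word with $k_0$ light and
$k_1$ heavy letters to be $\kappa:=k_0+Kk_1$. Its length is $k=\kappa-Ck_1$. Apply \eqref{e:res} with $g=z$.
Since $R$ is central, we get
\[
F(u)\,:=\,t\,\Cog_\CS(t)\,=\,\sum_{\kappa\ge0}p^\kappa F_\kappa,
\qquad\text{where}\quad F_\kappa\,:=\,\sum R_{k,|j|}\,\in\,\CO .
\]
The last sum is over the words of cost $\kappa$ which are equal to a power $z^j$, and $k$ is the length of
the word.

Let $D(\kappa):=\kappa^2/16-\kappa-1$. By Lemmas~\ref{l:Rkj} and~\ref{l:iso}, each word contributes a term of
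degree at most
\[
\tfrac1{16}(\kappa-k_1)^2-(\kappa-Ck_1)-1\ \le\ D(\kappa)-k_1\bigl(\tfrac{\kappa}{16}-C\bigr).
\]
So for $\kappa>16C$ we have $\deg F_\kappa\le D(\kappa)$, and words with heavy letters do not contribute to
the coefficient of $u^{D(\kappa)}$. For $\kappa=4n>16C$, this coefficient is
\[
-\,8n\binom{n^2-1}{4n}.
\]

Call a positive integer $n$ \emph{good} if $n\equiv5 \pmod{13}$ and this binomial coefficient is prime
to~$13$. The number $5$ is good, since $\binom{24}{20}=10626\equiv5$. Let $n$ be good, and let
$n'=n+13^e$ with $13^e>n^2$. By Lucas's theorem,
\[
\binom{n'^2-1}{4n'}\,\equiv\,\binom{n^2-1}{4n}\binom{2n+13^e}{4}\,\equiv\,
\binom{n^2-1}{4n}\binom{10}{4}\,\not\equiv\,0 \pmod{13}.
\]
So $n'$ is good. Hence there are infinitely many good $n$, and each of them is a $p$-adic limit of
other good numbers. Each $D(4n)$ with $n$ good is therefore an accumulation point of $D(\CK)$. By
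Lemma~\ref{l:deg}, the series $F$ is not D-algebraic, and neither is $\Cog_\CS$.
\end{proof}

\subsection{Isolating an equation}
Now let $G$ be any finitely generated group, and let $g\in G$ have infinite order. An
\emph{arrangement} of $g_1,\dots,g_r\in G$ is a formal word $g_{\pi(1)}^{\pm1}\cdots g_{\pi(r)}^{\pm1}$,
where $\pi$ is a permutation. The $2r$ cyclic shifts of $g_1\cdots g_r$ and of its inverse are called
\emph{standard}. We say that $(g_1,\dots,g_r)$ is \emph{rigid} if there is a homomorphism from a
subgroup containing $g,g_1,\dots,g_r$ which kills $g$, but does not kill any nonstandard arrangement.

For a closed orthant $\Omega\subset\mathbb R^r$, define
\[
E_\Omega(u)\,:=\,\sum u^{|n_1|+\ldots+|n_r|},
\]
where the sum is over the integer points $(n_1,\dots,n_r)\in\Omega$ which satisfy
\begin{equation}\label{e:knap}
g^{n_1}g_1\,g^{n_2}g_2\cdots g^{n_r}g_r\,=\,1 .
\end{equation}

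\begin{lemma}\label{l:isolate}
Suppose that all cogrowth series of $G$ are D-algebraic. Let $(g_1,\dots,g_r)$ be rigid, where $r\le5$.
Then $u^rE_\Omega$ is congruent modulo $p$ to a D-algebraic series in $\zz_{(p)}[[u]]$.
\end{lemma}

\begin{proof}
Fix a symmetric generating set $\CT$ of $G$. For $J\subseteq\{1,\dots,r\}$, let
\[
\CS_J\,:=\,\{g^{\pm1}\}\ \cup\ p\cdot\{g_j^{\pm1}:j\in J\}\ \cup\ p\cdot\CT .
\]
By assumption, the following series is D-algebraic:
\[
\Phi(u)\,:=\,\sum_J(-1)^{r-|J|}\,\sum_{n\ge1}\cog_{\CS_J}(n)\,\frac{t^n}{n}\,.
\]
By \eqref{e:log} and inclusion-exclusion, $\Phi$ is the sum of the terms
$\frac{p^k}{k}\,\tau(Rs_1\cdots Rs_k)$ over all formal words $s_1\cdots s_k$ in the letters $g_j^{\pm1}$ and
$\CT$ in which every index $j$ occurs. The terms with $k>r$ are divisible by $p^{r+1}$ in $\zz_{(p)}[[u]]$.
The terms with $k=r$ come from arrangements. Nonstandard arrangements contribute zero by rigidity, and
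the standard ones contribute equally by the symmetries of~$\tau$. Therefore
\begin{equation}\label{e:iso}
\tfrac12\,p^{-r}\,\Phi\ \equiv\ \tau(Rg_1\cdots Rg_r)\pmod p .
\end{equation}

Let $\ve_1,\dots,\ve_r\in\{\pm1\}$ be the signs which define $\Omega$. By \eqref{e:R}, we have
$u\sum_{n\ge0}u^ng^{\ve_jn}=R\,(1-ug^{-\ve_j})$, so
\[
u^rE_\Omega\,=\,\tau\bigl(R\,(1-ug^{-\ve_1})\,g_1\,\cdots\,R\,(1-ug^{-\ve_r})\,g_r\bigr).
\]
Multiplying the $g_j$ by powers of $g$ preserves rigidity. It remains to expand the product and apply
\eqref{e:iso} to each term.
\end{proof}

\subsection{The construction in class three}
Let $G$ be as in Theorem~\ref{t:three}. Choose a finitely generated torsion-free nilpotent subgroup
$H\le G$ of class at least~$3$.

\begin{lemma}\label{l:lie}
There are $x=e^X$ and $y=e^Y$ in $H$, such that $X$ and $Y$ generate a Lie algebra $\fh$ of class~$3$, and the
elements
\[
V:=[X,Y],\qquad Z:=[X,V],\qquad Z':=[Y,V]
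\]
satisfy one of the following: \ {\rm(I)} $Z\ne0$ and $Z'=0$, \ {\rm(II)} $Z$ and $Z'$ are linearly independent.
\end{lemma}

\begin{proof}
In the rational Malcev algebra of $H$, take a subalgebra $\fh$ of class at least $3$ and of minimal dimension.
In characteristic zero, the identity $[X,[X,Y]]=0$ implies class at most two. So $\fh$ is generated by two
elements $X,Y$. For every $W\in\fh$, the subalgebra $\qq W+[\fh,\fh]$ is proper, and hence
$[W,[W,V]]=0$. The map $(W,W')\mapsto[W,[W',V]]$ is symmetric on the span of $X$ and $Y$, because $[V,V]=0$.
Thus it vanishes there, and $\fh$ has class~$3$. If $Z$ and $Z'$ are dependent, a linear change of $X,Y$
gives~(I). Finally, replace $X,Y$ by positive multiples whose exponentials lie in~$H$.
\end{proof}

Define $r$ and the \emph{heights} $(h_1,\dots,h_r)$ by
\[
\text{(I)}\ \ r=4,\ \ h=(0,2,1,3),\qquad\qquad \text{(II)}\ \ r=5,\ \ h=(0,2,4,1,3).
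\]
For integers $q_1,\dots,q_r$ and $M\ge1$, with indices taken modulo $r$, let
\[
c_j:=x^{q_j}y^{h_j},\qquad g_j:=c_j^{-1}c_{j+1},\qquad g:=x^M .
\]

\begin{lemma}\label{l:rigid}
If $(q_1,\dots,q_r)$ avoids a certain finite set of hyperplanes, then $(g_1,\dots,g_r)$ is rigid for all large~$M$.
\end{lemma}

\begin{proof}
Factoring out $Z$ and $Z'$ maps $\langle x,y\rangle$ onto the Heisenberg group. We write this group as $\zz^3$ with
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ba'),\qquad x\mapsto(1,0,0),\quad y\mapsto(0,1,0).
\]
It suffices to make all nonstandard arrangements nontrivial in this group, since we can then reduce modulo~$M$.

The image of $g_j$ is $(q_{j+1}-q_j,\,h_{j+1}-h_j,\,*)$. If an arrangement has exponents of both signs, its first
coordinate is a nonzero linear form in~$q$. Otherwise, after inverting and shifting cyclically, we can assume that all
exponents are $+1$ and the first letter is~$g_1$. Let $\tilde h_j$ be the second coordinate of the product of the
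letters which precede~$g_j$. Comparing with $g_1\cdots g_r=1$, we see that the third coordinate of the arrangement is
\[
\sum_j\,(q_{j+1}-q_j)(\tilde h_j-h_j).
\]
Since $\tilde h_1=h_1=0$, this linear form in $q$ is zero only if $\tilde h=h$. The heights are distinct, so in that
case $g_1$ is followed by $g_2$, then by $g_3$, and so on, and the arrangement is standard.
\end{proof}

We now solve \eqref{e:knap}. Its left-hand side is conjugate to $\prod_j\exp(Mn_jX_j)$, where
\[
X_j\,:=\,\log\bigl(c_jxc_j^{-1}\bigr)\,=\,X-h_jV-q_jh_jZ-\tfrac12h_j^2Z',
\qquad [X_i,X_j]=(h_i-h_j)Z .
\]
By the BCH formula, \eqref{e:knap} is equivalent to the linear equations $\sum n_j=\sum h_jn_j=0$, with the
additional equation $\sum h_j^2n_j=0$ in case (II), together with
\begin{equation}\label{e:conic}
M\,Q(n)+2\sum_jq_jh_jn_j\,=\,0,\qquad\text{where}\quad Q(n):=\sum_{i<j}(h_j-h_i)\,n_in_j .
\end{equation}
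The integer solutions of the linear equations are parametrized by $(a,b)\in\zz^2$. A direct computation gives:
\[
\begin{array}{lll}
\text{(I)} & n=(a,\ a-2b,\ b-2a,\ b), & Q=2\,(a^2-4ab+b^2),\\[3pt]
\text{(II)} & n=(a,\ 3a-3b,\ -b,\ b-3a,\ 3b-a),\quad & Q=12\,(a^2-3ab+b^2).
\end{array}
\]
Fix $q$ and $M$ as in Lemma~\ref{l:rigid}, so that in addition $\sum q_jh_jn_j$ is a nonzero linear form in $(a,b)$.

\begin{lemma}\label{l:pell}
For some orthant $\Omega$, the series $u^rE_\Omega$ satisfies both conditions of Lemma~\ref{l:gap}.
\end{lemma}

\begin{proof}
Let $\omega:=2+\sqrt3$ in case (I), and $\omega:=(3+\sqrt5)/2$ in case (II). This is a unit of norm~$1$. Let a bar
denote conjugation in $\qq(\omega)$, and put $\xi:=a-b\,\omega\in\zz[\omega]$. Then $Q$ is proportional to $\xi\bar\xi$,
and every rational linear form in $(a,b)$ is equal to $\lambda\xi+\bar\lambda\bar\xi$ for some $\lambda\in\qq(\omega)$.
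So \eqref{e:conic} becomes
\[
(\xi-\xi_*)(\bar\xi-\bar\xi_*)\,=\,\xi_*\bar\xi_*\qquad\text{for some nonzero }\ \xi_*\in\qq(\omega).
\]
Choose $e\ge1$ with $\xi_*(1-\omega^e)\in\zz[\omega]$. Then $\xi_m:=\xi_*(1-\omega^{em})$, $m\ge0$, are distinct solutions.
Each coordinate $n_j$ of $\xi_m$ is a linear combination of $1$ and $\omega^{\pm em}$, so its sign is eventually constant.
Let $\Omega$ be an orthant which contains these solutions for all large~$m$.

On $\Omega$, the exponent $N=r+\sum|n_j|$ is a nonconstant affine function of $(a,b)$. Thus, for solutions in $\Omega$,
\[
N\,=\,\eta+\bar\eta+N_*\quad\text{and}\quad\eta\bar\eta=\nu,\qquad\text{where}\quad\eta:=\lambda(\xi-\xi_*),
\]
with constants $N_*$ and $\lambda,\nu\ne0$. Each $N$ comes from at most two solutions, so no coefficient of
$u^rE_\Omega$ is lost modulo~$p$. Since $\omega$ is a unit, the sequence $\xi_m$ is periodic modulo every power of~$p$.
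Hence, for every large $m$, the exponent of $\xi_m$ is an accumulation point of~$\CN$. This proves condition~(2).

To prove (1), attach to each large $N\in\CN$ the larger of the two numbers $\eta,\bar\eta$, and call it $\eta$. These numbers
lie in a fixed lattice of $\qq(\omega)$, and satisfy $\eta=N+O(1)$ and $\bar\eta=\nu/\eta$. Suppose that
$N=N_1+\ldots+N_k+O(1)$ for infinitely many $N\in\CN$, with $k$ bounded and $N_i\in\CN\smallsetminus\{N\}$. Pass to a
subsequence and absorb the bounded summands, so that $k$ is fixed and all $N_i\to\infty$. The lattice point
$\delta:=\eta-\eta_1-\ldots-\eta_k$ is bounded and $\bar\delta\to0$, so eventually $\delta=0$. Then
\[
\eta=\eta_1+\ldots+\eta_k\qquad\text{and}\qquad \frac1\eta=\frac1{\eta_1}+\ldots+\frac1{\eta_k}\,,
\]
with all terms positive. This forces $k=1$ and $N_1=N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
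Suppose that all cogrowth series of $G$ are D-algebraic. By Lemmas~\ref{l:isolate} and~\ref{l:rigid}, there is a
D-algebraic series congruent to $u^rE_\Omega$ modulo~$p$. This contradicts Lemmas~\ref{l:gap} and~\ref{l:pell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to prove $(4)\Rightarrow(1)$. Suppose that $G$ is not virtually abelian. A torsion-free subgroup of finite index in $G$
is nonabelian, and has the same class as the quotient of $G$ by its torsion subgroup. If this class is two, apply
Proposition~\ref{p:two}. Otherwise apply Theorem~\ref{t:three}.
\end{proof}

\section{D-algebraic series}\label{s:dalg}

The proofs of Lemmas~\ref{l:deg} and~\ref{l:gap} begin in the same way. Suppose that $F$ is D-algebraic, and let $d$ be the
transcendence degree of $\qq(u,F,F',\dots)$ over $\qq(u)$. For some $a$, the given $p$-spread set has infinitely many elements in
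each of $d+1$ distinct residue classes $e_0,\dots,e_d$ modulo~$p^a$. Define
\[
\chi_i(n)\,:=\,\binom{n-e_i-1}{p^a-1}\qquad\text{and}\qquad f_i\,:=\,\chi_i(\theta)F .
\]
The polynomial $\chi_i$ is integer valued. By Lucas's theorem, modulo $p$ it is the indicator function of the class~$e_i$.
The operator $\chi_i(\theta)$ sends $u^n$ to $\chi_i(n)u^n$, and it preserves $\CO$ by~\eqref{e:O}.
By the choice of $d$, the tuple $\mathbf f=(f_0,\dots,f_d)$ satisfies
\begin{equation}\label{e:dep}
P(u,\mathbf f)\,=\,0\qquad\text{for some nonzero }\ P\in\zz[u,v_0,\dots,v_d].
\end{equation}

\subsection{Proof of Lemma~\ref{l:deg}}
Choose $P$ in \eqref{e:dep} of minimal total degree in the $v_i$. Then the series
$P_i:=\frac{\partial P}{\partial v_i}(u,\mathbf f)$ are not all zero. Let $p^w$ be the largest power of $p$ which divides all of
them. By \eqref{e:O}, we have $P_i\equiv p^wU_i\pmod{p^{w+1}}$ for some $U_i\in\CO$, not all divisible by~$p$.

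For $\kappa>w$, let $\mathbf f^{<\kappa}$ be the tuple with entries $\sum_{m<\kappa}p^m\chi_i(\theta)F_m$. Taylor's formula at
$\mathbf f$ gives
\begin{equation}\label{e:taylor}
P\bigl(u,\mathbf f^{<\kappa}\bigr)\ \equiv\ -\,p^{\kappa+w}\sum_iU_i\;\chi_i(\theta)F_\kappa\pmod{p^{\kappa+w+1}}.
\end{equation}
Both sides lie in $\CO$, so by \eqref{e:O} the congruence also holds for their expansions at~$\infty$.

Modulo $p^{\kappa+w+1}$, the left-hand side is an integer combination of products of a bounded power of $u$ with a bounded number
of factors $\chi_i(\theta)F_{m_j}$, where $0\le m_j\le\kappa-1$ and $\sum m_j\le\kappa+w$. Such a product has degree at most
$\sum_jD(m_j)+O(1)$. This convex function is maximal at a vertex of the polytope defined by these inequalities. For large $\kappa$, the
vertices are the permutations of $(0,\dots,0)$, $(\kappa-1,0,\dots,0)$ and $(\kappa-1,w+1,0,\dots,0)$. So the left-hand side of
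\eqref{e:taylor}, reduced modulo $p^{\kappa+w+1}$, has degree at most $D(\kappa-1)+O(1)$.

Now choose $i$ for which $U_i$ modulo $p$ has the largest degree, say $\delta$. Take a large $\kappa\in\CK$ with
$D(\kappa)\equiv e_i\pmod{p^a}$. Modulo $p$, the function $\chi_i(\theta)F_\kappa$ has degree $D(\kappa)$, while
$\chi_j(\theta)F_\kappa$ has smaller degree for $j\ne i$. So the reduction of the right-hand side has degree exactly
$D(\kappa)+\delta$. Since $D(\kappa)-D(\kappa-1)\to\infty$, this is a contradiction. \qed

\subsection{Proof of Lemma~\ref{l:gap}}
Divide \eqref{e:dep} by the content of $P$ and reduce modulo~$p$. From now on we work over $\ff_p$, where $f_i$ is the part of $F$
supported on the class~$e_i$. Choose a nonzero $P\in\ff_p[u,v_0,\dots,v_d]$ with $P(u,\mathbf f)=0$, of minimal total degree in the~$v_i$.
This degree is positive.

Suppose that all $\partial P/\partial v_i$ are zero polynomials. Then $P=\sum_{j<p}u^jQ_j^{\,p}$ for some polynomials~$Q_j$. After substituting
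$\mathbf f$, the summands are supported on distinct classes modulo $p$, so every $Q_j(u,\mathbf f)$ is zero. This contradicts
minimality. Using minimality once more, we see that $P_i:=\frac{\partial P}{\partial v_i}(u,\mathbf f)\ne0$ for some~$i$.

Take a large $N\in\CN$ in the class $e_i$, and let $\mathbf f^{\,*}$ be obtained from $\mathbf f$ by deleting the term $cu^N$ of~$f_i$. Then
\[
P(u,\mathbf f^{\,*})\,=\,-\,c\,u^NP_i+O(u^{2N}),
\]
so the exponent $N+\ord P_i$ occurs on the left. But every exponent on the left is within bounded distance of a sum of boundedly many
elements of $\CN\smallsetminus\{N\}$. This contradicts condition~(1). \qed

\subsection{Proof of Theorem~\ref{t:decay}}
We deduce the theorem from the following result on divergent series.

\begin{prop}\label{p:ratio}
Let $f=\sum m_ku^k$ be a divergent D-algebraic series with all $m_k>0$, and let $r_k:=m_k/m_{k-1}$. Suppose that
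\begin{equation}\label{e:mon}
\text{the sequence }\ k\,r_k\ \text{ is nondecreasing.}
\end{equation}
Then $r_k\sim c\,k^s$ for some $c>0$ and some rational $s>0$.
\end{prop}

\begin{proof}
Choose a nontrivial equation $P(u,f,\theta f,\dots,\theta^df)=0$ with $d$ minimal, and then with minimal degree in the last variable.
Let $P_i\in\cc[[u]]$ be the partial derivative of $P$ with respect to $\theta^if$, evaluated at~$f$. Then $P_d\ne0$. Define
\[
\ell:=\ord P_d,\qquad b:=\ell+1,\qquad W_k:=k^{d+2}m_k,\qquad \rho_k:=W_k^{1/(k-b)}\quad(k>b).
\]
Call $k$ a \emph{record} if $\rho_k\ge\rho_i$ for all $b<i<k$. Since $f$ diverges, there are infinitely many records, and $\rho_k\to\infty$
along them. We will show that the equation is nearly linear at records, and then that all large integers are records.

\smallskip\noindent
\emph{Step 1: a linear relation.}
Let $f_{<k}:=\sum_{i<k}m_iu^i$, where $k>\ell$. Expand $P$ around $f_{<k}$ and take the coefficient of $u^{k+\ell}$. This gives
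\[
\sum_{j=0}^{\ell}\pi_j(k)\,m_{k+j}\,=\,-\,[u^{k+\ell}]\,P(u,f_{<k},\dots,\theta^df_{<k}),
\qquad \pi_j(k):=\sum_{i=0}^d(k+j)^i\,[u^{\ell-j}]P_i .
\]
Here $\deg\pi_0=d$, and $\deg\pi_j<d$ for $j\ge1$.

Let $k$ be a large record, and write $\rho=\rho_k\ge1$. Each monomial of $P$ contributes to the right-hand side a sum over tuples of indices less
than $k$, whose total is fixed and lies between $k-O(1)$ and $k+\ell$. An index $i\le b$ contributes a bounded factor. An index $i>b$
contributes at most $i^dm_i\le\rho^{\,i-b}i^{-2}$, and there is at least one such index. If there is exactly one, the exponent of $\rho$ is at most
$k-1-b$. If there are two or more, it is at most $k+\ell-2b=k-1-b$. The sum of $\prod i^{-2}$ over all tuples is $O(k^{-2})$. So the right-hand
side is $O(\rho^{\,k-1-b}k^{-2})=O(k^dm_k/\rho)$. We conclude that, along the records,
\begin{equation}\label{e:lin}
\sum_{j=0}^{\ell}\pi_j(k)\,m_{k+j}\,=\,o\bigl(k^dm_k\bigr).
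\end{equation}

At a record we have $W_k/W_{k-1}\ge\rho_k$. So $r_k\to\infty$ along the records, and $m_k\le m_{k+1}\le\ldots\le m_{k+\ell}$ by \eqref{e:mon}.
By \eqref{e:lin}, some $\pi_j$ with $j\ge1$ is nonzero; in particular $\ell\ge1$. Bounding the first term of \eqref{e:lin} by the others gives
$k\,m_k=O(m_{k+\ell})$. Bounding the last nonzero term by the others gives $r_{k+j}=O(k^d)$ for its index~$j$. By \eqref{e:mon}, there are
$c_1,c_2>0$ such that at all large records
\begin{equation}\label{e:bounds}
r_{k+\ell}\,\ge\,c_1k^{1/\ell}\qquad\text{and}\qquad 1\,\le\,r_k\,\le\,c_2k^d .
\end{equation}

\smallskip\noindent
\emph{Step 2: intervals of records.}
Call a record $k$ \emph{regular} if $r_{k+\ell}\le(1+k^{-1/4})\,r_k$. If $k$ is large and all integers in $[k,k+\sqrt k\,]$ are records, then one of
them is regular. Indeed, otherwise the ratios would grow superpolynomially across this interval, contrary to~\eqref{e:bounds}.

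Along the regular records, \eqref{e:mon} gives $m_{k+j}\sim r_k^{\,j}m_k$ for $j\le\ell$. Let $\gamma_jk^{d_j}$ be the leading terms of the nonzero~$\pi_j$.
Then \eqref{e:lin} becomes
\[
\sum_j\bigl(\gamma_j+o(1)\bigr)\,k^{d_j}r_k^{\,j}\,=\,0 .
\]
In any infinite sequence of regular records, pass to a subsequence along which the ratio of each $k^{d_j}r_k^{\,j}$ to the largest of them converges.
Let $I$ be the set of $j$ with nonzero limit. Then $|I|\ge2$, so $r_k\sim ck^s$, where $s=(d_i-d_j)/(j-i)$ for distinct $i,j\in I$, and $c>0$ is a root of
$\sum_{j\in I}\gamma_jc^j$. Also $s>0$, since $r_k\to\infty$. Hence there is a finite set $\CF$ of functions $ck^s$, with $c>0$ and rational $s>0$, such that
\[
r_k\,\sim\,\phi_k(k)\qquad\text{along the regular records, for suitable }\ \phi_k\in\CF .
\]

Order $\CF$ by eventual domination. The ratio of two distinct members tends to a limit in $[0,\infty]$ other than~$1$. So, by \eqref{e:mon}, if $k<k'\le k+3\sqrt k$ are
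large regular records, then $\phi_{k'}\ge\phi_k$. Thus $\phi_k$ is nondecreasing along the regular records in any interval of large records.
It follows that there is $s_0>0$ such that
\begin{equation}\label{e:up}
r_k\,\ge\,\bigl(1-o(1)\bigr)\,(k/j)^{s_0}\,r_j\qquad\text{whenever all integers in $[j,k)$ are records,}
\end{equation}
as $j\to\infty$, uniformly in $k\ge j$. Indeed, for $k\le j+3\sqrt j$ this follows from \eqref{e:mon}. Otherwise, use \eqref{e:mon} to pass from $j$ to the first regular record in the
interval, and from the last one to~$k$. Between these two use the monotonicity of $\phi$, with $s_0$ at most the least exponent in~$\CF$.

\smallskip\noindent
\emph{Step 3: all large integers are records.}
Let $w_k:=\log(W_k/W_{k-1})=\log r_k+o(1)$, and define
\[
T_k\,:=\,(k-b)\,w_k-\log W_k\,=\,(k-b)(k-b-1)\log(\rho_k/\rho_{k-1}).
\]
We claim that $T_k\ge k/(4\ell)$ for infinitely many records~$k$. Otherwise, summing over the records gives
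$\max_{i\le k}\rho_i\le k^{1/(4\ell)+o(1)}$. But for a large record $k$, \eqref{e:mon} and \eqref{e:bounds} give $r_j\ge\frac12c_1k^{1/\ell}$ for
$k+\ell\le j\le2k$. Since $W_{k+\ell-1}\ge W_k\ge1$, we get $\rho_{2k}\ge k^{1/(2\ell)-o(1)}$. This contradiction proves the claim.

Let $a$ be a large record with $T_a\ge a/(4\ell)$, and suppose that $k$ is the first non-record after~$a$. Then $\rho_k<\rho_{k-1}$, so $T_k<0$. On the other hand,
by \eqref{e:up},
\[
T_k\,=\,T_a+(a-b)(w_k-w_a)+\sum_{a<j\le k}(w_k-w_j)\ \ge\ \frac{a}{4\ell}+s_0\sum_{a<j\le k}\log\frac kj\,-\,\ve k,
\]
where $\ve\to0$ as $a\to\infty$. If $k\le4a$, the first term is at least $k/(16\ell)$. If $k>4a$, the sum is at least $(k/4-1)\log2$. In both cases $T_k>0$ for
large $a$, a contradiction.

\smallskip
So all large integers are records. By Step 2, the function $\phi_k$ is eventually constant, and the gaps between regular records are $O(\sqrt k)$. By \eqref{e:mon},
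the relation $r_k\sim ck^s$ extends from the regular records to all~$k$.
\end{proof}

We can now prove Theorem~\ref{t:decay}. Assume without loss of generality that $a_0=0$, and let $\mu_k:=\sum_nn^ka_n<\infty$. The function $\sum a_ne^{nu}$ is D-algebraic for
$u<0$, and infinitely differentiable on $(-\infty,0]$. So its Taylor series $f=\sum\mu_ku^k/k!$ at zero satisfies the same equation. This series diverges, since
$\sum a_ne^{nu}=\infty$ for $u>0$. By the Cauchy--Schwarz inequality, $k\,r_k=\mu_k/\mu_{k-1}$ is nondecreasing. Proposition~\ref{p:ratio} now gives $c>0$ and a rational
$\beta>1$, such that
\[
\mu_k/\mu_{k-1}\,\sim\,c\,k^\beta,\qquad\text{and so}\qquad \mu_k\,=\,(ck^\beta)^k\,e^{-\beta k+o(k)}.
\]
Taking $k=\lfloor(n/c)^{1/\beta}\rfloor$, we obtain the upper bound
\[
\sum_{j\ge n}a_j\ \le\ \mu_k\,n^{-k}\ =\ \exp\bigl(-(\beta+o(1))\,(n/c)^{1/\beta}\bigr).
\]
For the lower bound, fix $\ve>0$ and choose $k$ with $ck^\beta\sim(1+\ve)n$. The probability distribution $j^ka_j/\mu_k$ has mean $\mu_{k+1}/\mu_k\sim ck^\beta$, and second moment
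$\mu_{k+2}/\mu_k\sim(ck^\beta)^2$. By Chebyshev's inequality, for large $n$ at least half of its mass lies in $[n,(1+\ve)ck^\beta]$. Hence
\[
\sum_{j\ge n}a_j\ \ge\ \tfrac12\,\mu_k\bigl((1+\ve)ck^\beta\bigr)^{-k}\ \ge\ e^{-(\beta+\ve+o(1))k}.
\]
Letting $\ve\to0$ proves the theorem, with $\alpha=1/\beta$. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{Finite extensions}
By Theorem~\ref{t:three}, the main theorem extends to virtually nilpotent groups, except possibly those which are virtually of class two. There the element $z$ need not be central, and
we do not control the extremal words. This is the only reason for the finite index subgroups in Corollary~\ref{c:amen}. We expect that they can be removed.

\subsection{Generic random walks}
Let $G$ be any finitely generated group which contains the Heisenberg group $\langle x,y\rangle$. This includes all virtually nilpotent groups which are not virtually abelian. Fix a symmetric generating set which
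contains $x,y$ and their commutator, and give its elements symmetric real weights. The weights for which the cogrowth series satisfies an algebraic differential equation of given order and degree form an
algebraic set. By Proposition~\ref{p:two} for $\langle x,y\rangle$, this set is proper. So for almost all weights the series is not D-algebraic.

\subsection{Rational exponents}
Every rational $\alpha\in(0,1)$ occurs in Theorem~\ref{t:decay}, already for D-finite series: take $a_n=\int_0^1(1-\lambda)^n\exp(-\lambda^{-\alpha/(1-\alpha)})\,d\lambda$.
Theorem~\ref{t:super} gives no obstruction for the lamplighter group, or for polycyclic groups of exponential growth, where the exponent is $1/3$, see \cite[\S15]{Woe00}.
We conjecture nevertheless that an amenable group with at least one D-algebraic cogrowth series is virtually abelian.

\begin{thebibliography}{LLQS26}

\bibitem[AER26]{AER26}
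M.~Aggarwal, M.~Elder and A.~Rechnitzer, On groups with D-finite cogrowth series, arXiv:2605.12793.

\bibitem[BM20]{BM20}
J.~Bell and M.~Mishna, On the complexity of the cogrowth sequence, \emph{J.~Comb. Algebra} \textbf{4} (2020), 73--85; arXiv:1805.08118.

\bibitem[Ben75]{Ben75}
E.~A.~Bender, An asymptotic expansion for the coefficients of some formal power series, \emph{J.~London Math. Soc.} \textbf{9} (1975), 451--458.

\bibitem[Bis24]{Bis24}
A.~Bishop, On groups whose cogrowth series is the diagonal of a rational series, \emph{Internat. J.~Algebra Comput.} (2024); arXiv:2301.07589.

\bibitem[Bod24]{Bod24}
C.~Bodart, A virtually nilpotent group whose Green series is not D-finite, arXiv:2409.13395.

\bibitem[GP17]{GP17}
S.~Garrabrant and I.~Pak, Words in linear groups, random walks, automata and P-recursiveness, \emph{J.~Comb. Algebra} \textbf{1} (2017), 127--144.

\bibitem[LLQS26]{LLQS26}
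J.~Li, Y.~Li, Y.~Qi and H.-Y.~Sun, Differential transcendence and non-holonomicity of the three-dimensional Ising model, arXiv:2612.02396.

\bibitem[LR86]{LR86}
L.~Lipshitz and L.~A.~Rubel, A gap theorem for power series solutions of algebraic differential equations, \emph{Amer. J.~Math.} \textbf{108} (1986), 1193--1213.

\bibitem[LLX26]{LLX26}
F.~Liu, J.~Liu and G.~Xin, Two families of Young tableaux with periodic walls: counting formulas and differential transcendence, arXiv:2610.35067.

\bibitem[Mai03]{Mai03}
E.~Maillet, Sur les s\'eries divergentes et les \'equations diff\'erentielles, \emph{Ann. Sci. \'Ec. Norm. Sup.} \textbf{20} (1903), 487--518.

\bibitem[Mal89]{Mal89}
B.~Malgrange, Sur le th\'eor\`eme de Maillet, \emph{Asymptotic Anal.} \textbf{2} (1989), 1--4.

\bibitem[PS22]{PS22}
I.~Pak and D.~Soukup, Algebraic and arithmetic properties of the cogrowth sequence of nilpotent groups, arXiv:2210.09419.

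\bibitem[PSC00]{PSC00}
C.~Pittet and L.~Saloff-Coste, On the stability of the behavior of random walks on groups, \emph{J.~Geom. Anal.} \textbf{10} (2000), 713--737.

\bibitem[PSC02]{PSC02}
C.~Pittet and L.~Saloff-Coste, On random walks on wreath products, \emph{Ann. Probab.} \textbf{30} (2002), 948--977.

\bibitem[SZ15]{SZ15}
L.~Saloff-Coste and T.~Zheng, Random walks on free solvable groups, \emph{Math.~Z.} \textbf{279} (2015), 811--848.

\bibitem[Seg83]{Seg83}
D.~Segal, \emph{Polycyclic groups}, Cambridge Univ. Press, 1983.

\bibitem[Sib90]{Sib90}
Y.~Sibuya, \emph{Linear differential equations in the complex domain: problems of analytic continuation}, AMS, 1990.

\bibitem[Woe00]{Woe00}
W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Univ. Press, 2000.

\end{thebibliography}

\end{document}
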